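# The Threshold for Broadcasting Genuine Multipartite Entanglement with Local Universal Cloners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many parties can broadcast genuine multipartite entanglement (GME) when each applies a universal $1\to2$ cloner to a $d$-level system. For qubits, Roy, Munro and Gupta recently found that fidelity witnesses cannot certify both copies of a GHZ or W state. We prove that, for three or more qubits, at least one copy is in fact biseparable, whatever the input state and whichever universal cloner each party uses. In higher dimensions this no-go gives way to a threshold. Three parties can broadcast GME if and only if $d\ge3$. In general, $N$ parties can do so if $N\le d\ln2$ and cannot if $N\ge(d+\frac52)\ln2$. We then close this window asymptotically: the largest feasible number of parties is $\lfloor(d+\frac52)\ln2-\frac12(\ln2)^2+O(1/d)\rfloor$. This fixes it exactly for a set of dimensions of density one.

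---

*Introduction.—* An unknown quantum state can be copied only approximately [1,2], yet the copies can be good enough to inherit entanglement. Two parties who clone their halves of a Bell pair obtain two entangled pairs [3]. This broadcasting of entanglement has been studied for suboptimal, asymmetric and higher-dimensional cloners [4], and for three-qubit inputs [5]. Many network tasks, however, need genuine multipartite entanglement (GME). For how many parties can local cloning leave both copies genuinely entangled?

Roy, Munro and Gupta [6] addressed this question for qubits cloned at identical beam splitters. For GHZ and W states, and for three- and four-qubit cluster states, they found that fidelity witnesses never certify both copies. They left open whether other witnesses or other inputs could succeed. The closest state-independent result is that of Filippov, Melnikov and Ziman [7], who used entanglement-breaking decompositions to find levels of identical qubit depolarising noise that destroy all GME. Their bounds on the shrinking factor are $0.650$ for three qubits and $0.715$ for four, and they also treat larger systems. Optimal symmetric cloning has shrinking factor $2/3$, so it is covered for four qubits but not for three.

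In this Letter we allow arbitrary inputs, arbitrary local dimension and a different universal cloner at every site. First, we prove a no-go theorem that does not refer to any witness, and which for qubits covers every $N\ge3$. Second, we show that from dimension three upwards GME *can* be broadcast, among a number of parties proportional to $d$. Third, we locate the boundary between the two regimes with an error that vanishes as $d$ grows.

*GME and its certification.—* A positive operator on $(\mathbb C^d)^{\otimes N}$ is biseparable if it is a sum of operators each separable across some bipartition $S|S^c$. Otherwise it is GME. Normalisation plays no role, and we write $\psi=|\psi\rangle\langle\psi|$ for pure states.

A GME witness is a Hermitian operator $W$ with $\langle u|W|u\rangle\ge0$ for every vector $u$ that is a product across some bipartition. Then $\operatorname{Tr}W\rho<0$ proves that $\rho$ is GME. As in Ref. [8], we construct $W$ so that it dominates a bipartite witness for each cut.

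To prove biseparability we use entanglement-breaking maps. Such a map, applied to the parties in $S$, always gives an output that is separable across $S|S^c$.

*Broadcasting protocol.—* A *universal cloner* is a channel from one qudit to two whose marginals are depolarising channels $\Delta_\eta$ and $\Delta_{\eta'}$, where
$$\Delta_\eta(X)=\eta X+(1-\eta)\operatorname{Tr}(X)\,\mathbb 1/d .$$
It need not be optimal or symmetric. The post-selected beam splitter of Ref. [6] is a universal cloner at every reflectivity (Supplemental Material, Sec. A).

The parties share a state $\sigma$, pure or mixed, and independently apply universal cloners. The two copies are
$$\bigotimes_i\Delta_{\eta_i}(\sigma)\qquad\text{and}\qquad\bigotimes_i\Delta_{\eta_i'}(\sigma).$$
We say that $N$ parties *can broadcast GME* if some input and some choice of cloners make both copies GME. The largest such $N$ is denoted $N_{\max}(d)$.

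Let $D_S(X)=\mathbb 1_S\otimes\operatorname{Tr}_SX$. If all $\eta_i>0$, the first copy is proportional to
$$\Lambda_{\mathbf t}(\sigma)=\sum_{S\subseteq\{1,\dots,N\}}t_S\,D_S(\sigma),\qquad t_S=\prod_{i\in S}t_i,\qquad t_i=\frac{1-\eta_i}{d\,\eta_i}. \tag{1}$$
The parameters $t_i'$ of the second copy are defined likewise. The optimal symmetric cloner [2] has $\eta=\eta'=(d+2)/(2d+2)$, that is,
$$t=t'=\tau:=\frac1{d+2}.$$

**Theorem 1** (No-go). *Let $N\ge3$ and suppose that*
$$G_N:=(1+\tau)^N+\frac{N(N-1)\tau^2}{d}\ \ge\ 2. \tag{2}$$
*Then, for every input and every choice of local universal cloners, at least one copy is biseparable. Condition (2) holds for all $N\ge3$ when $d=2$, and for all $N\ge(d+\frac52)\ln2$ in any dimension.*

**Theorem 2** (Broadcasting). *Optimal symmetric cloners turn the totally antisymmetric state of $N\ge3$ qudits into two GME copies whenever*
$$\Big(1+\frac1{d+1}\Big)^N+\frac1{d+1}\le2, \tag{3}$$
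*and in particular whenever $N\le d\ln2$. They also do so for $N=3$ and every $d\ge3$.*

**Theorem 3** (Threshold). *Let*
$$\nu(d)=\big(d+\tfrac52\big)\ln2-\tfrac12(\ln2)^2 .$$
*There is an absolute constant $C$ such that $N\ge3$ parties can broadcast GME if $N\le\nu(d)-C/d$, and cannot if $N\ge\nu(d)+C/d$.*

Since $\ln2$ is irrational, $\nu(d)$ is equidistributed modulo one. Theorem 3 therefore gives $N_{\max}(d)=\lfloor\nu(d)\rfloor$ for all $d$ outside a set of density zero.

*Result 1: No-go for every state and every witness.—* Theorem 1 rests on the following criterion, which applies to any local depolarising noise.

**Lemma.** *Let $N\ge3$ and $t_i\ge0$. If*
$$G(\mathbf t):=\prod_i(1+t_i)+\frac2d\sum_{i<j}t_it_j\ \ge\ 2, \tag{4}$$
*then $\Lambda_{\mathbf t}(\sigma)$ is biseparable for every state $\sigma$.*

*Proof.* Only the term $S=\emptyset$ of Eq. (1), which is $\sigma$ itself, can be GME. We share it out among the other terms. Put $c_S=1+2/d$ if $|S|=2$, and $c_S=1$ for every other nonempty $S$. We claim that
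$$D_S(\sigma)+c\,\sigma\quad\text{is biseparable for }0\le c\le c_S. \tag{5}$$
The case $c=0$ is clear, so by convexity it suffices to take $c=c_S$.

For a proper subset $S$, the map $\mathrm{id}+D_S$ is proportional to the depolarising channel on $S$ with shrinking factor $1/(d^{|S|}+1)$. This channel is entanglement breaking [9].

For the full set,
$$\mathbb 1+\sigma=[\sigma+D_1(\sigma)]+\mathbb 1_1\otimes(\mathbb 1-\operatorname{Tr}_1\sigma),$$
and both terms are separable between party 1 and the rest.

For a pair, write
$$D_{ij}+\Big(1+\frac2d\Big)\mathrm{id}=\Big[D_{ij}-\frac{D_i+D_j}{d}+\mathrm{id}\Big]+\frac{\mathrm{id}+D_i}{d}+\frac{\mathrm{id}+D_j}{d}.$$
The bracket is entanglement breaking on the pair $ij$. It is the vertex $(-1/d,-1/d,1)$ of the entanglement-breaking region found in Ref. [10], and it amounts to measuring and re-preparing a Haar-random maximally entangled state. Because $N\ge3$, the pair is a proper subset. This proves (5).

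Finally, $\sum_{S\ne\emptyset}c_St_S=G(\mathbf t)-1\ge1$, so
$$\Lambda_{\mathbf t}(\sigma)=\sum_{S\neq\emptyset}t_S\Big[D_S(\sigma)+\frac{c_S}{G(\mathbf t)-1}\,\sigma\Big]$$
is biseparable by (5). ∎

For optimal symmetric cloners, condition (4) is exactly (2). The parties might try to escape it by favouring different copies at different sites. In Sec. B we show that under (2) one of the two copies always satisfies (4).

For qubits, $G_3=137/64>2$. Within the protocol of Ref. [6], therefore, no witness, input state or choice of reflectivities can succeed. In particular, the no-go holds for all graph and Dicke states of three or more qubits.

*Result 2: Broadcasting beyond qubits.—* The smallest positive example has three qutrits. Let $\psi$ be their totally antisymmetric state, and let $\Pi_1$ project onto the 16-dimensional subspace of mixed permutation symmetry. Then $W=\frac12\Pi_1-\psi$ is a GME witness, and each normalised copy has $\langle W\rangle=-1/64$ (Sec. C).

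The fidelity of each copy with $\psi$ is $39/128$, below the biseparable bound $1/3$. Thus the fidelity witness for the input fails here although both copies are GME.

Separability of three-party states with this symmetry was characterised by Eggeling and Werner [11], and the noise resistance of antisymmetric states was studied recently in Ref. [12]. Section C gives a closed-form witness for every $N$ and evaluates it on the cloned state. Together, Theorems 1 and 2 leave at most two values of $N$ undecided in any dimension. Table I lists some small cases.

| $d$ | 2 | 3 | 4 | 8 |
|---|---|---|---|---|
| lower bound on $N_{\max}$ | 2 | 3 | 3 | 6 |
| upper bound on $N_{\max}$ | 2 | 3 | 4 | 6 |

**Table I.** Bounds obtained by substitution in Theorems 1 and 2. The lower bound for $d=2$ is the bipartite scheme of Ref. [3].

*Result 3: The sharp threshold.—* The decomposition in the Lemma is nearly optimal. In Sec. D we take a graph state on which all low-weight errors are perfectly distinguishable, and build a witness matched to the coefficients $c_S$. Near the threshold its value on a copy is at most a positive multiple of $G_N-2+O(d^{-2})$. The same quantity therefore controls both directions, and
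$$G_N-2=\frac2d\,\big[N-\nu(d)\big]+O(d^{-2})$$
yields Theorem 3. The constant $-\frac12(\ln2)^2$ in $\nu(d)$ comes from the pair term in (4). The error term cannot simply be dropped, since $\nu(8)\approx7.04$ while $N_{\max}(8)=6$.

*Discussion.—* For qubits, the failure of certification found in Ref. [6] reflects an absence of GME in one copy. Local dimension removes this obstruction at the rate of $\ln2$ parties per level.

The same arguments apply to optimal symmetric $1\to M$ cloners [2], for which $\tau$ becomes $(M-1)/(d+M)$. The Lemma and Sec. C then place the threshold at $d\ln2/(M-1)+O(1)$ parties for fixed $M$.

Independence of the cloners is essential. With a shared coin, all parties could send their qubits to the same output and fill the other with white noise. Both copies of a GHZ state would then have fidelity above $1/2$. We have not treated state-dependent or collective cloners. We have also not optimised the constant $C$, so at moderate $d$ one should use Theorems 1 and 2. The first case they leave open is $N=d=4$.

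---

# Supplemental Material

## A. Universal Cloners and Their Trade-Off

### Beam-splitter cloner

The local map of Ref. [6] is
$$K|\phi\rangle=[(1-R)\mathbb 1-R\,\mathrm{SWAP}]\,|\phi\rangle|\chi\rangle,$$
where $\chi$ is a singlet and the swap exchanges the input with one half of $\chi$. Since $\langle\chi|\mathrm{SWAP}|\chi\rangle=\mathbb 1/2$ as an operator on the input, $K^\dagger K=(1-3R+3R^2)\mathbb 1$. The post-selected map is therefore an isometry. It is $SU(2)$-covariant, so each of its one-qubit marginals is depolarising.

### Trade-off between the clones

We recall the asymmetric cloning bound [13], with a proof. Consider a universal cloner with $\eta,\eta'>0$, and set
$$b=\sqrt{1-\eta},\qquad a=\sqrt{1-\eta'},\qquad\theta_0=\arccos(1/d).$$
Let $|\omega\rangle$ purify its Choi state. Let $P$ and $P'$ project onto the maximally entangled state of the reference with the first and the second clone, respectively. Then $\|PP'\|=1/d$.

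Since $\langle\omega|P|\omega\rangle=\eta+(1-\eta)/d^2$, the angles between $\omega$ and the ranges of $P$ and $P'$ satisfy
$$\sin\theta=b\sin\theta_0,\qquad\sin\theta'=a\sin\theta_0 .$$
Both are smaller than $\theta_0$. The triangle inequality for angles gives $\theta+\theta'\ge\theta_0$.

Decrease $\theta$ and $\theta'$ until their sum equals $\theta_0$. This can only decrease $t$ and $t'$, and it leaves $a,b>0$. The law of cosines now gives $a^2+b^2+2ab/d=1$. With $x=b/a$, we conclude that the original cloner satisfies
$$t\ge\frac{x^2}{d+2x},\qquad t'\ge\frac{x^{-2}}{d+2/x}\qquad\text{for some }x>0. \tag{S1}$$

## B. Full Proof of the No-Go Result

If some $\eta_i$ or $\eta_i'$ is at most $0$, the corresponding channel is entanglement breaking [9] and that copy is biseparable. Otherwise, by the Lemma, it suffices to prove
$$\tfrac12\big[G(\mathbf t)+G(\mathbf t')\big]\ge2 . \tag{S2}$$
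As $G$ increases in each variable, we may assume equality in (S1) at every site.

*Step 1: One site.* Put
$$z=x+1/x-2\ge0,\qquad L=(d+2x)(d+2/x)=(d+2)^2+2dz .$$
The arithmetic and geometric means of $t$ and $t'$ are
$$\mu=\frac{d+2+(2d+1)z+dz^2/2}{L},\qquad\gamma=L^{-1/2}\le\tau .$$
Hence
$$\mu-\tau\ge(2d+1-2d\tau)\frac zL,\qquad\tau-\gamma=\frac{\tau^2}{\tau+\gamma}\,\frac{2dz}{L}\le2d\tau\,\frac zL .$$
Since $\tau\le1/4$, we have $2d+1\ge8d\tau$, and so
$$\mu-\tau\ge3(\tau-\gamma)\ge0. \tag{S3}$$

*Step 2: All sites.* If $N\tau\ge1$, the left side of (S2) is at least $1+\sum_i\mu_i\ge2$.

Suppose instead that $N\tau<1$, and let $H(\mathbf t)=G(\mathbf t)-\sum_it_i$. This multilinear polynomial has nonnegative coefficients. On the cube $[0,\tau]^N$,
$$\partial_iH\le(1+\tau)^{N-1}-1+\tfrac2d(N-1)\tau\le e<3 .$$
Applying the arithmetic–geometric mean inequality to each monomial, and then this derivative bound, gives
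$$\tfrac12[H(\mathbf t)+H(\mathbf t')]\ge H(\gamma_1,\dots,\gamma_N)\ge H(\tau,\dots,\tau)-3\sum_i(\tau-\gamma_i).$$
Add $\sum_i\mu_i$ and use (S3). The left side of (S2) is then at least $H(\tau,\dots,\tau)+N\tau=G_N\ge2$.

*Step 3: The stated ranges.* The quantity $G_N$ increases with $N$, and for $d=2$ we have $G_3=\frac{125}{64}+\frac{3}{16}>2$. In general, $\ln(1+\tau)\ge2\tau/(2+\tau)=1/(d+\frac52)$. Thus $(1+\tau)^N\ge2$ once $N\ge(d+\frac52)\ln2$. This proves Theorem 1. ∎

## C. Antisymmetric-State Broadcasting

### Setup

Put $v=\tau/(1-\tau)=1/(d+1)$ and $B_j=\binom Nj$. Condition (3) implies $(N+1)v\le1$, so $N\le d$ in every case of Theorem 2.

Fix an $N$-dimensional subspace $V\subseteq\mathbb C^d$, and let $\psi$ be the unit vector spanning $\bigwedge^NV$. Projecting every party onto $V$ preserves biseparability. It turns each copy into a multiple of
$$\rho=\sum_S\frac{\tau^{|S|}}{B_{|S|}}\;\mathbb 1_S\otimes A_{S^c}$$
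on $V^{\otimes N}$, where $A_T$ is the antisymmetric projector of the parties in $T$. It suffices to show that $\rho$ is GME.

For $0\le j\le N/2$, let $V_j$ be the irreducible representation of $U(N)$ whose Young diagram has columns of lengths $N-j$ and $j$. Let $\Pi_j$ project onto its isotypic component in $V^{\otimes N}$, so that $\Pi_0=\psi$. Pieri's rule [14] gives
$$\textstyle\bigwedge^mV\otimes\bigwedge^{N-m}V\cong\bigoplus_{j=0}^mV_j\qquad(m\le N/2). \tag{S4}$$
In particular, $\dim V_j=B_j^2-B_{j-1}^2$ for $j\ge1$.

### Proof of Theorem 2

*Step 1: The witness.* Define
$$W=-\psi+\sum_{1\le j\le N/2}\frac{\Pi_j}{B_j-1}.$$
Take a cut with $1\le|S|=m\le N/2$, and let $A=A_S\otimes A_{S^c}$. By (S4), $A\le\sum_{j\le m}\Pi_j$. Also $B_j\le B_m$ for $j\le m$. Therefore
$$W\ge\frac{A-B_m\psi}{B_m-1}.$$
If $u$ is a product across this cut, so is $Au$. The state $\psi$ has $B_m$ equal Schmidt coefficients, so
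$$B_m|\langle\psi|u\rangle|^2=B_m|\langle\psi|Au\rangle|^2\le\|Au\|^2 .$$
Hence $W$ is a GME witness.

*Step 2: Its value.* Let $n_{jm}$ be the multiplicity of $V_j$ in $\bigwedge^{N-m}V\otimes V^{\otimes m}$. Then
$$\operatorname{Tr}\Pi_j\rho=\dim V_j\sum_{m=0}^Nn_{jm}\tau^m .$$
By Pieri's rule, $n_{jm}$ counts the ways of growing the diagram of $V_j$ from a column of length $N-m$, one box at a time. A growth is determined by which $j$ of the $m$ boxes enter the second column. Thus $n_{0m}=1$ and $n_{jm}\le\binom mj$, which gives
$$(1-\tau)\operatorname{Tr}\psi\rho=1-\tau^{N+1},\qquad(1-\tau)\operatorname{Tr}\Pi_j\rho\le v^j\dim V_j .$$

For $j=1$ we have $\dim V_1/(B_1-1)=N+1$. For $2\le j\le N/2$ we have $B_j\le NB_{j-1}\le B_{j-1}^2$, so $\dim V_j/(B_j-1)\le B_j$. Consequently
$$(1-\tau)\operatorname{Tr}W\rho\le-1+\tau^{N+1}+v+\sum_{1\le j\le N/2}B_jv^j<(1+v)^N+v-2,$$
where the last step uses $\tau^{N+1}<v^N$. Under (3), therefore, $\operatorname{Tr}W\rho<0$.

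If $N\le d\ln2$, then $(1+v)^N\le e^{Nv}\le2^{1-v}\le2-v$, the last inequality by convexity. So (3) holds in that range.

*Step 3: Three parties.* Here $\dim V_1=8$, and $n_{1m}=1,2,2$ for $m=1,2,3$. Hence
$$\operatorname{Tr}W\rho=4(\tau+2\tau^2+2\tau^3)-(1+\tau+\tau^2+\tau^3)=3\tau+7\tau^2+7\tau^3-1 .$$
For $d\ge3$ we have $\tau\le1/5$, so this is at most $-8/125$. ∎

For $d=N=3$, dividing by $\operatorname{Tr}\rho=(8/5)^3$ gives the values quoted in Result 2.

## D. Proof of the Sharp Threshold

By Theorems 1 and 2, we need only consider the window
$$d\ln2<N<(d+\tfrac52)\ln2. \tag{S5}$$
This window has bounded length and contains $\nu(d)$, so finitely many dimensions can be absorbed by enlarging $C$. We may thus assume that $d$ is large, and in particular that $64\le N\le d$. Put $k=\lfloor N/16\rfloor\ge4$. All implied constants are absolute.

*Step 1: The input state.* There is a pure state $\psi$ with two properties:

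1. Every marginal on at most $2k$ parties is maximally mixed.
2. Every marginal on a set $S$ with $k<|S|\le N/2$ has all eigenvalues at most $d^{-k-1}$.

We use the standard random construction of uniform states (cf. Ref. [15]). For a prime $p$, choose a uniformly random symmetric matrix $\Gamma$ over $\mathbb F_p$ with zero diagonal, and take
$$|\psi\rangle\propto\sum_{y\in\mathbb F_p^N}\exp\Big(\frac{2\pi\mathrm i}{p}\sum_{i<j}\Gamma_{ij}y_iy_j\Big)|y\rangle .$$
Up to a diagonal unitary, the marginal on $S$ has $(y,y')$ entry $p^{-|S|}$ if $(y-y')^T\Gamma_{S,S^c}=0$, and zero otherwise. Its nonzero eigenvalues therefore equal $p^{-r}$, where $r$ is the rank of the block $\Gamma_{S,S^c}$.

For $|S|=2k$, the rows of the block are dependent with probability at most $p^{4k-N}\le2^{-3N/4}$. The entropy bound on binomial coefficients shows that there are at most $2^{0.55N}$ such sets.

For $2k<|S|\le N/2$, rank at most $k$ requires some $k$ of the first $2k$ rows to span the other $k$. This has probability at most
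$$4^kp^{-k(N/2-k)}\le2^{N/8-7N/4},$$
and there are at most $2^N$ such sets.

The total failure probability is at most $2^{-N/5}+2^{-5N/8}<1$. This proves existence in prime dimension. For composite $d$, take the tensor product of such states over the prime factors of $d$, with multiplicity.

*Step 2: The witness.* Let $E$ range over tensor products of the $d^2$ Heisenberg–Weyl operators, and define
$$Q_U=\sum_{\operatorname{supp}E=U}E\psi E^\dagger\ge0,\qquad P_S=D_S(\psi)=d^{-|S|}\sum_{U\subseteq S}Q_U. \tag{S6}$$
Note that $Q_\emptyset=\psi$.

Set $\beta_1=\beta_2=0$, and $\beta_m=1-(m+1)/d$ for $3\le m\le k$. Define $g_m$ by
$$g_m(1-d^{-m})+m\beta_m(d^{-1}-d^{1-m})=1. \tag{S7}$$
Then $1-m/d\le g_m\le2$. For $m\ge3$, the second term of (S7) is at least $m/d-m(m+2)/d^2$. Together with $g_1=(1-d^{-1})^{-1}$ and $g_2=(1-d^{-2})^{-1}$, this gives
$$g_m\le\bar g_m:=1-\frac md+\frac2d(\delta_{m1}+\delta_{m2})+\frac{(m+1)^2}{d^2}. \tag{S8}$$
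Our witness is
$$W=-\psi+\sum_{1\le|U|\le k}g_{|U|}\,d^{-|U|}Q_U+d^{-k-1}\mathbb 1 .$$

*Step 3: Validity.* Let $u=a\otimes b$ be a product of unit vectors across $S|S^c$, with $m=|S|\le N/2$. If $m>k$, property 2 gives $|\langle u|\psi\rangle|^2\le d^{-k-1}$, so $\langle u|W|u\rangle\ge0$.

Now let $m\le k$. Define the vector $|\phi\rangle=\langle b|\psi\rangle$ on $S$, and let $F=|\langle a|\phi\rangle|^2=|\langle u|\psi\rangle|^2$. Then
$$\langle u|P_S|u\rangle=\|\phi\|^2\ge F .$$
For $i\in S$, regard $a$ and $\phi$ as $d\times d^{m-1}$ matrices $M_a$ and $M_\phi$, with rows indexed by site $i$. The matrix $M_a^\dagger M_\phi$ has rank at most $d$, so
$$\langle u|P_{S\setminus i}|u\rangle=\|M_a^\dagger M_\phi\|_2^2\ge\frac{|\operatorname{Tr}M_a^\dagger M_\phi|^2}{d}=\frac Fd .$$
It follows that
$$W_S=g_m(P_S-\psi)+\beta_m\sum_{i\in S}\big(P_{S\setminus i}-\psi/d\big)$$
has nonnegative expectation in $u$.

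It remains to check that $W\ge W_S$. Expand $W_S$ using (S6). By (S7), the coefficient of $\psi$ is $-1$. For nonempty $U\subseteq S$ with $|U|=m-l$, the coefficient of $d^{-|U|}Q_U$ is
$$g_md^{-l}+l\beta_md^{1-l}.$$

- For $l=0$ this equals $g_m$.
- For $l=1$ it is at most $2/d+1-(m+1)/d=1-(m-1)/d\le g_{m-1}$.
- For $l\ge2$ it is at most $3/d\le15/16\le g_{m-l}$.

Thus $W\ge W_S$, and $W$ is a GME witness.

*Step 4: Its value on a copy.* With optimal symmetric cloners, each copy is proportional to $\rho=\sum_S\tau^{|S|}P_S$. Its trace is $(1+d\tau)^N\le2^N$.

Write $\psi_S$ for the marginal of $\psi$ on $S$, and put $Z=(1+\tau/d)^N\ge1$. Since $\operatorname{Tr}\psi P_S=\operatorname{Tr}\psi_S^2\ge d^{-|S|}$, we have $\operatorname{Tr}\psi\rho\ge Z$.

Next consider the pairs $(U,S)$ with $1\le|U|=m\le k$.

Suppose that $|S\cup U|\le2k$. By property 1, the vectors $E|\psi\rangle$ with $\operatorname{supp}E\subseteq S\cup U$ are orthonormal. Hence $\operatorname{Tr}Q_UP_S$ equals $d^{-|S|}(d^2-1)^m$ if $U\subseteq S$, and zero otherwise. For fixed $U$, these pairs contribute at most
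$$g_m\,d^{-m}(d^2-1)^m\sum_{S\supseteq U}(\tau/d)^{|S|}\le g_m\tau^mZ .$$

Suppose instead that $|S\cup U|>2k$, so that $|S\setminus U|>k$. Then
$$d^{-m}\operatorname{Tr}Q_UP_S\le\operatorname{Tr}P_UP_S=d^{|S\cap U|}\operatorname{Tr}\psi_{S\cup U}^2\le d^{|S\cap U|}.$$
As $\tau<1/d$ and $g_m\le2$, each such pair contributes at most $2d^{-k-1}$. There are at most $4^N$ pairs.

The identity term of $W$ contributes at most $2^Nd^{-k-1}$. Collecting terms, and using $\bar g_m\ge0$ for all $m\le N$, we obtain
$$\frac{\operatorname{Tr}W\rho}{Z}\le-1+\sum_{m=1}^N\binom Nm\bar g_m\tau^m+3\big(4d^{-1/16}\big)^N .$$
The last term is $O(d^{-2})$, because $N>d\ln2$. Insert (S8), and bound the contribution of its final term using $\binom Nm\tau^m\le1/m!$. This gives
$$\frac{\operatorname{Tr}W\rho}{Z}\le G_N-2+\frac{N\tau}{d}\Big[2-(1+\tau)^{N-1}\Big]+O(d^{-2}). \tag{S9}$$

*Step 5: Conclusion.* Write $N=(d+\frac52)\ln2+s$, where $s$ is bounded by (S5). Since $\ln(1+\tau)=1/(d+\frac52)+O(d^{-3})$,
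$$(1+\tau)^N=2+\frac{2s}{d}+O(d^{-2}),\qquad\frac{N(N-1)\tau^2}{d}=\frac{(\ln2)^2}{d}+O(d^{-2}).$$
The square bracket in (S9) is therefore $O(1/d)$, and
$$G_N-2=\frac2d\,[N-\nu(d)]+O(d^{-2}),\qquad\frac{\operatorname{Tr}W\rho}{Z}\le\frac2d\,[N-\nu(d)]+O(d^{-2}).$$
Choose $C$ large enough. If $N\ge\nu(d)+C/d$, then $G_N\ge2$ and Theorem 1 applies. If $N\le\nu(d)-C/d$, then $\operatorname{Tr}W\rho<0$ and both copies are GME. This proves Theorem 3. ∎
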